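\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Binomial}{Binomial}

\begin{document}

\title{Linear time codes for the binary deletion channel\\ by comparing lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guruswami and Li constructed explicit codes of rate $(1-p)/120$, with linear time encoding and quadratic time decoding, for the channel that deletes each bit independently with probability $p$. We give a short proof of their theorem, with linear time decoding. A recursive formula turns random deletions into a small fraction of bit flips, and an ordinary error-correcting code removes the flips. The proof does not use edit distance or any earlier result about deletions.
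\end{abstract}

\section{Introduction}

We revisit the construction of codes for the \emph{binary deletion channel} BDC$_p$. This channel drops each bit of its input independently with probability $p\in(0,1)$ and delivers the remaining bits in order, with no indication of where they came from. A family of codes is \emph{explicit} if its encoders and decoders can be constructed deterministically in time polynomial in the block length. Throughout, $p$ is fixed and the block length grows.

The capacity of BDC$_p$ is at most $1-p$, and Mitzenmacher and Drinea \cite{MD06} showed non-constructively that it is at least $(1-p)/9$. Guruswami and Li \cite{GL} gave the first explicit, efficiently decodable codes with rate proportional to $1-p$. Their outer code is the synchronization string code of Haeupler and Shahrasbi \cite{HS17}, which corrects worst-case insertions and deletions. Their inner code is a second such code, chosen greedily under a run-length constraint. They separate the inner codewords by buffers and duplicate every bit. The analysis then bounds the edit distance created by misread runs, merged runs, spurious buffers and lost buffers.

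We prove their theorem without either of these two codes, and improve the decoding time from $O(N^2)$ to $O(N)$.

\begin{theorem}\label{thm:main}
For every $p\in(0,1)$ there is an explicit family of binary codes in which the code of block length $N$ (1) has rate at least $(1-p)/120$, (2) can be constructed in time $\poly(N)$, (3) can be encoded in time $O(N)$, and (4) can be decoded on BDC$_p$ in time $O(N)$, with failure probability at most $\exp(-\Omega(N^{1/12}))$ for every message.
\end{theorem}

This implies Theorem 1.1 of \cite{GL}, which asserts decoding with high probability. The proof in \cite{GL} gives failure probability $2^{-\Omega(N)}$, a faster decay than ours.

We cite two results: Hoeffding's inequality, and the linear time codes of Guruswami and Indyk \cite{GI05} for \emph{bit flips}. The original proof also depends on \cite{GI05}, since the outer code of \cite{HS17} is built from codes in that paper.

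\subsection{Some other related work}

Con and Shpilka \cite{CS} raised the rate to $(1-p)/16$, keeping the layers of \cite{GL} and refining the inner code and the analysis. Other constructions approach capacity. Tal, Pfister, Fazeli and Vardy \cite{TPFV} prove polarization theorems for the deletion channel. Rubinstein \cite{Rub} makes an arbitrary inefficient code efficient by recursive concatenation. Pernice, Li and Wootters \cite{PLW} give the shortest such argument that we know of. They obtain an inner code from Dobrushin's coding theorem and the ergodic theorem, and combine it with buffers and a synchronization string code.

The rates in these works are better than ours, but the proofs need much more machinery. Moreover, the last three give a rate of the form $c(1-p)$ only when combined with a separate capacity lower bound such as \cite{MD06}.

\subsection{Our construction approach}

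We write $0$ as $00001$ and $1$ as $01111$, which is the familiar device of pulse-width modulation. As in \cite{GL}, we then repeat each symbol $\Theta(1/(1-p))$ times. The receiver reads a bit by asking which of two adjacent runs is longer. With probability close to $1$, this recovers a block of several thousand bits with no error at all. We therefore correct nothing inside a block, and give the block up if anything goes wrong.

It remains to find the blocks in the received word. We place them at the leaves of a binary tree, and at each internal node we put a long run, called a \emph{guard}, between the two halves. The halves shrink by nearly the same amount, so the middle of the received word almost always falls in the guard. The decoder cuts there and recurses. A wrong cut harms only the leaves below it, and all other blocks keep their correct positions. What is left is a small fraction of bit flips.

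Recursive guards and cutting at the middle are due to Tal et al.\ \cite{TPFV}, who use them to prove strong polarization. Theirs is the closest earlier technique. Rubinstein \cite{Rub} also finds delimiters from their expected positions, and uses an outer code for substitutions. Converting synchronization errors into Hamming errors is the theme of \cite{HS17}. Our contribution is the observation that recursive guards around \emph{uncoded} blocks already prove Theorem~\ref{thm:main}. We also put guards at both ends of each node and alternate the guard symbol from level to level. Every event that the decoder needs then says that one string keeps more bits than another, so one inequality bounds all the failures.

\section{Preliminaries}

\textbf{General Notation.} Logarithms are to base $2$. We write $h$ for the binary entropy function and $h^{-1}$ for its inverse with values in $[0,1/2]$. Running times are in the usual RAM model.

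\medskip\noindent
\textbf{Words.} The length of a word $w$ is $|w|$. Juxtaposition denotes concatenation, $w^k$ is $k$ copies of $w$, and specific words are written like $\ab{01111}$. A \emph{subword} is the part of a word in a given interval of positions. A \emph{run} is a maximal nonempty subword whose symbols are all equal.

\medskip\noindent
\textbf{Concentration Bounds.} We need two inequalities.

\begin{lemma}[Hoeffding \cite{Hoe}]\label{lem:hoeffding}
If $\bar X$ is the average of $K$ independent random variables with values in $[0,1]$, then $\Pr[\bar X\ge \E[\bar X]+t]\le \exp(-2t^2K)$ for all $t>0$.
\end{lemma}

The second is a standard Chernoff calculation, which we give in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:compare}
Let $0\le a<b$ and $D\ge1$ be integers. If $X\sim\Binomial(aD,1-p)$ and $Y\sim\Binomial(bD,1-p)$ are independent, then
\[
\Pr[X\ge Y]\ \le\ \exp\Bigl(-D(1-p)\bigl(\sqrt b-\sqrt a\bigr)^2\Bigr).
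\]
\end{lemma}

\section{Linear time codes for random deletions with any $p<1$}

\subsection{Construction}

Our outer code is a linear time binary code meeting the Zyablov bound.

\begin{theorem}[Guruswami and Indyk \cite{GI05}]\label{thm:gi}
Let $0<R<r<1$ and $0<\varepsilon<1-r$. There is an infinite family of binary codes of rate at least $R$ in which the code of length $n$ can be constructed in time $\poly(n)$, encoded in time $O(n)$, and decoded in time $O(n)$ from any pattern of at most $\frac12(1-r-\varepsilon)\,h^{-1}(1-R/r)\,n$ bit flips.
\end{theorem}

Take $R=0.9$, $r=0.95$ and $\varepsilon=0.005$. Then $h(\frac1{180})\le\frac{1}{180}\log(180e)<\frac1{20}<1-R/r$, so the codes correct $0.045n/360=n/8000$ flips. Let $C_{out}$ be such a code, of length $n\ge5000$.

\medskip\noindent
\textbf{The code.}
Let $d\ge0$ be the integer with $5000\le n/2^d<10000$, and let $m=\ceil{n/2^d}$. Then
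\[
5000\le m\le 10000\qquad\text{and}\qquad n\le m2^d\le 1.0002\,n .
\]
For $j\ge1$ let $\ell_j=\ceil{\frac{m}{25}(\frac32)^j}$. The \emph{guard} $g_j$ is $\ab{0}^{\ell_j}$ for odd $j$ and $\ab{1}^{\ell_j}$ for even $j$. Put $\varphi(0)=\ab{00001}$ and $\varphi(1)=\ab{01111}$, and define a map $F_j$ on words of length $m2^j$ by
\begin{align*}
F_0(x_1\dots x_m)&\ =\ \ab{1}\,\varphi(x_1)\cdots\varphi(x_m),\\
F_j(uv)&\ =\ g_j\,F_{j-1}(u)\,g_j\,F_{j-1}(v)\,g_j\qquad\text{for } j\ge1,\ |u|=|v|.
\end{align*}
Note that $F_{j-1}(u)$ begins and ends with the symbol opposite to that of $g_j$. Encoding has three steps.
\begin{itemize}
\item \emph{Outer Code.} Encode the message with $C_{out}$, and pad with $0$s to get a word $x$ of length $m2^d$.
\item \emph{Framing.} Compute $F_d(x)$.
\item \emph{Duplication.} Repeat each symbol of $F_d(x)$ exactly $D=\ceil{19/(1-p)}$ times to get the codeword $c$.
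\end{itemize}

\noindent
\textbf{Rate.}
The output length $L_j$ of $F_j$ satisfies $L_0=5m+1$ and $L_j=2L_{j-1}+3\ell_j$. Hence
\begin{equation}\label{eq:length}
\frac{L_j}{2^j}\ \le\ 5m+1+3\sum_{i\ge1}\Bigl(\frac m{25}\Bigl(\frac34\Bigr)^i+2^{-i}\Bigr)\ =\ 5.36m+4\ \le\ 5.37m .
\end{equation}
Since $D\le 20/(1-p)$, the block length is $N=DL_d\le 108n/(1-p)$. The rate is therefore at least $0.9(1-p)/108=(1-p)/120$.

\medskip\noindent
\textbf{Decoding algorithm.}
We define procedures $\Dec_j$ that take an arbitrary word $y$ and return $m2^j$ bits.
\begin{itemize}
\item \emph{Cutting} ($j\ge1$). Remove the first run of $y$, the last run, and the run containing position $\ceil{|y|/2}$. This leaves a left piece $y'$ and a right piece $y''$. Return $\Dec_{j-1}(y')\Dec_{j-1}(y'')$.
\item \emph{Reading} ($j=0$). Write $y=\ab1^{b_0}\ab0^{a_1}\ab1^{b_1}\cdots\ab0^{a_m}\ab1^{b_m}$ with positive exponents. Return the word whose $i$th bit is $0$ if $a_i>b_i$ and $1$ otherwise.
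\end{itemize}
If a step is impossible, because the three runs do not exist or are not distinct, or because $y$ has the wrong form, the procedure returns $\ab0^{m2^j}$. Given the received word $s$, we compute $\hat x=\Dec_d(s)$ and pass its first $n$ bits to the decoder of $C_{out}$. In summary,
\[
\text{message}\xrightarrow{\ C_{out}\ }x\xrightarrow{\ F_d,\ \text{duplicate}\ }c\xrightarrow{\ \text{BDC}_p\ }s\xrightarrow{\ \Dec_d\ }\hat x\xrightarrow{\ \text{decode }C_{out}\ }\text{message}.
\]

\noindent
\textbf{Runtime.}
Apart from $C_{out}$, the code is specified by the integers $D,m,\ell_1,\dots,\ell_d$, so it can be constructed in time $\poly(N)$. The encoder writes $c$ from left to right in time $O(N)$. The decoder makes fewer than $2^{d+1}$ calls, and passes each subword of $s$ as a pair of indices. Cutting scans only the runs it removes, and Reading scans its input once. No two calls scan the same run. Including the outer decoder, the total time is $O(N)$.

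\medskip\noindent
\textbf{Notation.}
The recursion for $F_d(x)$ forms a complete binary tree, with the leaves at level $0$ and the root at level $d$. We identify each node at level $j$ with its subword $F_j(\cdot)$ of $F_d(x)$. The \emph{image} $w^*$ of a subword $w$ of $F_d(x)$ is the part of $s$ formed by the undeleted copies of the symbols of $w$. We say that $w$ \emph{beats} $w'$ if $w$ has the strictly longer image, and that $w$ \emph{survives} if it beats the empty word. If $w$ and $w'$ are disjoint and $|w|>|w'|$, then Lemma~\ref{lem:compare} gives
\begin{equation}\label{eq:beat}
\Pr[\,w\text{ does not beat }w'\,]\ \le\ \exp\Bigl(-19\bigl(\sqrt{|w|}-\sqrt{|w'|}\bigr)^2\Bigr).
\end{equation}

\noindent
\textbf{Correctness.}
Fix the message. We must show that, with high probability, $\hat x$ differs from $x$ in at most $n/8000$ positions.

\begin{definition}
A leaf is \emph{good} if its $m+1$ runs of length $1$ survive and, in each $\varphi(x_i)$, the run of length $4$ beats the run of length $1$. An internal node $gUg'Vg''$, with children $U,V$ and guards $g,g',g''$, is \emph{good} if
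\begin{itemize}
\item[(i)] $g$, $g''$, and the first and last runs of $U$ and of $V$ survive, and
\item[(ii)] $gUg'$ beats $Vg''$, and $g'Vg''$ beats $gU$.
\end{itemize}
All other nodes are \emph{bad}.
\end{definition}

Reading is clearly correct on the image of a good leaf. Now let $y$ be the image of a good internal node. Condition (ii) says that $|(gU)^*|<|y|/2<|(gUg')^*|$, so position $\ceil{|y|/2}$ lies in the image of $g'$. By (i), the images of $g$ and $g''$ are nonempty, and $U^*$ and $V^*$ begin and end with the symbol opposite to that of the guards. The images of the three guards are thus exactly the three runs that Cutting removes, and $y'=U^*$, $y''=V^*$. By induction from the root, \emph{if a leaf and all its ancestors are good, then $\hat x$ agrees with $x$ on the $m$ positions belonging to that leaf.}

Let $\beta_j$ be the largest probability that a node at level $j$ is bad. A leaf involves $2m+1$ comparisons, each with $\sqrt{|w|}-\sqrt{|w'|}=1$. By \eqref{eq:beat},
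\[
\beta_0\ \le\ 20001\,e^{-19}\ <\ 1.13\cdot10^{-4}.
\]
For $j\ge1$, each of the six runs in (i) has length at least $(3/2)^{j-1}$, so its exponent in \eqref{eq:beat} is at least $19(3/2)^{j-1}\ge14(9/8)^j$. The two comparisons in (ii) have $|w|-|w'|=\ell_j$ and $|w|+|w'|=L_j$. By \eqref{eq:length}, their exponent is
\[
\frac{19\,\ell_j^2}{\bigl(\sqrt{|w|}+\sqrt{|w'|}\bigr)^2}\ \ge\ \frac{19\,\ell_j^2}{2L_j}\ \ge\ \frac{19m}{625\cdot10.74}\Bigl(\frac98\Bigr)^j\ \ge\ 14\Bigl(\frac98\Bigr)^j .
\]
Thus $\beta_j\le 8\exp(-14(9/8)^j)\le 8e^{-14-j}$ for $j\ge 1$, and
\begin{equation}\label{eq:sum}
\sum_{j=0}^d\beta_j\ <\ 1.13\cdot10^{-4}+\frac{8e^{-14}}{e-1}\ <\ 1.17\cdot10^{-4}.
\end{equation}

This bounds the expected fraction of wrong bits. To get a high probability bound, split the tree at level $k=\lfloor d/2\rfloor$. By a union bound, all nodes above level $k$ are good except with probability $2^d\cdot8\exp(-14(9/8)^{d/2})$. For a node $w$ at level $k$, let $X_w$ be the fraction of the leaves below $w$ whose path to $w$, endpoints included, contains a bad node. The $2^{d-k}$ variables $X_w$ are independent, since they depend on the deletions in disjoint parts of $c$. Each has mean below $1.17\cdot10^{-4}$ by \eqref{eq:sum}. By Lemma~\ref{lem:hoeffding}, their average is at most $1.2\cdot10^{-4}$ except with probability $\exp(-\Omega(2^{d/2}))$.

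When both events hold, $\hat x$ and $x$ differ in at most $1.2\cdot10^{-4}\,m2^d<n/8000$ positions, and the outer decoder returns the message. Since $(9/8)^6>2$ and $2^d=\Theta(N)$, the failure probability is $\exp(-\Omega(N^{1/12}))$. This proves Theorem~\ref{thm:main}. \qed

\subsection{Possible Alternative Constructions}

The analysis holds for every word $x$, so $C_{out}$ may be any binary code of rate $0.9$ that corrects a $1/8000$ fraction of flips. Theorem~\ref{thm:gi} is needed only for the running times. If polynomial time is enough, classical concatenated codes with generalized minimum distance decoding \cite{For} can take its place.

The channel enters the analysis only through \eqref{eq:beat}, and the decoder does not use $p$ or $D$. The same code and decoder therefore work on BDC$_{p'}$ for every $p'\le p$. The proof also covers the Poisson repeat channel, which replaces each bit by a Poisson number of copies with mean $\lambda\in(0,1]$. The calculation in Appendix~\ref{app:A} applies with $\lambda$ in place of $1-p$, so taking $D=\ceil{19/\lambda}$ gives rate at least $\lambda/120$.

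\section{Future work and open questions}

We chose the parameters to match the rate in \cite{GL} and did not optimize them. Two questions remain about how far an argument of this kind can go.
\begin{enumerate}
\item The guards at the root have length $o(N)$, so the root is bad with probability $2^{-o(N)}$. Is there an equally direct reduction to bit flips that fails with probability $2^{-\Omega(N)}$?
\item Can a decoder that only compares lengths, followed by a decoder for substitutions, reach the rate $(1-p)/16$ of \cite{CS}?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{CS} R.~Con and A.~Shpilka. Explicit and efficient constructions of coding schemes for the binary deletion channel and the Poisson repeat channel. arXiv:1909.10177, 2019.

\bibitem{For} G.~D. Forney, Jr. \emph{Concatenated Codes}. MIT Press, 1966.

\bibitem{GI05} V.~Guruswami and P.~Indyk. Linear-time encodable/decodable codes with near-optimal rate. \emph{IEEE Transactions on Information Theory}, 51(10):3393--3400, 2005.

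\bibitem{GL} V.~Guruswami and R.~Li. Polynomial time decodable codes for the binary deletion channel. arXiv:1705.01963, 2017. Conference version in RANDOM 2017.

\bibitem{HS17} B.~Haeupler and A.~Shahrasbi. Synchronization strings: codes for insertions and deletions approaching the Singleton bound. In \emph{STOC}, 2017. arXiv:1704.00807.

\bibitem{Hoe} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem{MD06} M.~Mitzenmacher and E.~Drinea. A simple lower bound for the capacity of the deletion channel. \emph{IEEE Transactions on Information Theory}, 52(10):4657--4660, 2006.

\bibitem{PLW} F.~Pernice, R.~Li, and M.~Wootters. Efficient near-optimal codes for general repeat channels. arXiv:2201.12746, 2022.

\bibitem{Rub} I.~Rubinstein. Explicit and efficient construction of (nearly) optimal rate codes for binary deletion channel and the Poisson repeat channel. arXiv:2111.00261, 2021.

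\bibitem{TPFV} I.~Tal, H.~D. Pfister, A.~Fazeli, and A.~Vardy. Polar codes for the deletion channel: weak and strong polarization. arXiv:1904.13385, 2019.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:compare}}\label{app:A}

\begin{proof}
Let $q=1-p$. If $a=0$, the probability is $(1-q)^{bD}\le e^{-Dqb}$. Otherwise let $z=\sqrt{b/a}>1$. By Markov's inequality and $1+t\le e^t$,
\begin{align*}
\Pr[X\ge Y]\ \le\ \E\bigl[z^{X-Y}\bigr]
&\ =\ \bigl(1+q(z-1)\bigr)^{aD}\bigl(1+q(z^{-1}-1)\bigr)^{bD}\\
&\ \le\ \exp\bigl(Dq(az+b/z-a-b)\bigr)
\ =\ \exp\Bigl(-Dq\bigl(\sqrt b-\sqrt a\bigr)^2\Bigr).\qedhere
\end{align*}
\end{proof}

\end{document}
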